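# When do the models of an ADMG coincide? Exact criteria and a counterexample to the Henson–Lal–Pusey conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that the models of an acyclic directed mixed graph (ADMG) form a chain PE ⊆ CE ⊆ NE ⊆ NM ⊆ M. The last three coincide on exogenously bidirected graphs, and all five coincide on DAGs. We give necessary and sufficient conditions for PE = CE, CE = NE and NE = NM = M on a class containing all exogenously bidirected graphs and all multivariate regression chain graphs. We also determine the ancestral graphs whose NE model contains every distribution. For margins of DAGs, the best known graphical condition for equality with M is the criterion of Henson, Lal and Pusey, which was conjectured to be necessary. We disprove this conjecture. We also disprove the conjecture of Ansanelli, Wolfe and Spekkens that inequality constraints can always be detected with binary variables.

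## 1. Introduction

### 1.1 Setting

Observed variables have finite state spaces. Latent variables may take values in any standard Borel space.

Let $G$ be an ADMG on $V$. Write $\mathrm{pa}$, $\mathrm{ch}$ and $\mathrm{an}$ for parents, children and strict ancestors. Vertices joined by a bidirected edge are *siblings*, and $\mathrm{sib}[v]$ consists of $v$ and its siblings. The *components* of $S\subseteq V$ are those of the bidirected graph induced on $S$. The components of $V$ are the *districts*. Two sets are *unlinked* if they are disjoint and no bidirected edge joins them.

We use the following models from Zhao [1].

- $\mathrm M(G)$ consists of the laws for which every m-separation gives a conditional independence.
- $\mathrm{NM}(G)$ is the nested Markov model [2, 3].
- $\mathrm{NE}(G)$, the noise expansion model, consists of the laws of solutions of $X_v=f_v(X_{\mathrm{pa}(v)},E_v)$, $v\in V$, where
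$$E_{J_1}\perp\!\!\!\perp E_{J_2}\quad\text{whenever }J_1,J_2\text{ are unlinked}.\tag{1}$$
- A *DAG expansion* of $G$ is a DAG $\Gamma$ with latent vertices whose latent projection is $G$. Write $\mathcal C(\Gamma)$ for the set of observed margins of its Markov laws. One latent parent for each bidirected edge gives $\mathrm{PE}(G)$. One for each bidirected clique gives $\mathrm{CE}(G)$.

Equality of models means equality for every choice of finite state spaces. A model is *saturated* if it contains every law, for every such choice.

### 1.2 Previous results

Zhao [1, Theorem 1] establishes
$$\mathrm{PE}(G)\subseteq \mathrm{CE}(G)\subseteq \mathrm{NE}(G)\subseteq \mathrm{NM}(G)\subseteq \mathrm M(G).\tag{2}$$
All five models agree on DAGs. The last three agree if $G$ is *exogenously bidirected*, meaning that no endpoint of a bidirected edge has a parent. Zhao also notes that CE = NE when all districts are cliques, and shows that $\mathrm{CE}(G)$ is the union of $\mathcal C(\Gamma)$ over all DAG expansions. These conditions for equality are sufficient but not necessary.

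For DAG expansions more is known. Henson, Lal and Pusey [4] consider four moves:

1. Delete an edge.
2. Delete an isolated latent vertex.
3. Add $x\to y$ if there is a directed path from $x$ to $y$ whose interior vertices are latent.
4. Add $x\to y$ if $\mathrm{pa}(x)\subseteq\mathrm{pa}(y)$ and $\mathrm{pa}(x)$ contains a latent vertex.

The *HLP criterion* holds if these moves can turn $\Gamma$ into a latent-free DAG that implies no additional observed conditional independences. It guarantees $\mathcal C(\Gamma)=\mathrm M(G)$. The converse is known as the *HLP conjecture*. Khanna, Ansanelli, Pusey and Wolfe [5] verified it for all but three structures with at most four observed vertices.

Evans [6] proved that $\mathcal C(\Gamma)$ has no inequality constraints exactly when it equals the model of some latent-free DAG. This does not give a graphical test. Ansanelli, Wolfe and Spekkens [7, Conjecture 1] conjectured that a structure with inequality constraints already has them when all observed variables are binary. Sachs, Gabriel, Evans and Sjölander [8] compute complete sets of constraints when each district has at most one latent parent.

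### 1.3 New results

An ADMG is *ancestral* if no vertex is an ancestor of one of its siblings. Call it *flat* if no directed edge has both ends in one district. Exogenously bidirected graphs are flat and ancestral. So are all multivariate regression chain graphs, that is, ADMGs without partially directed cycles. Consider the condition
$$v\leftrightarrow w\ \text{ and }\ \mathrm{pa}(v)\not\subseteq\mathrm{pa}(w)
\quad\Longrightarrow\quad
\mathrm{pa}(w)\subseteq\mathrm{pa}(v)\ \text{ and }\ \mathrm{sib}[w]\subseteq\mathrm{sib}[v].\tag{N}$$

**Theorem 1.** Let $G$ be flat and ancestral.

(a) $\mathrm{NE}(G)=\mathrm{NM}(G)=\mathrm M(G)$ if and only if (N) holds. If (N) fails and every variable has at least two states, then $\mathrm{NM}(G)\setminus\mathrm{NE}(G)$ contains a strictly positive law.

(b) $\mathrm{CE}(G)=\mathrm{NE}(G)$ if and only if the bidirected graph has no induced four-vertex path or four-cycle.

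(c) $\mathrm{PE}(G)=\mathrm{CE}(G)$ if and only if the bidirected graph has no triangle.

On finite state spaces, Zhao's equivalence is the case of (a) in which both parent sets are empty on every bidirected edge. Part (a) is the main new assertion. Parts (b) and (c) adapt known arguments for bidirected graphs [9, 10].

Theorem 1 also decides these equalities for the interventional laws of an *arbitrary* ADMG. Suppose each variable is recorded and then replaced, as an input to its children, by an independent recorded random value. The graph of this experiment has a new parentless vertex $v'$ for each $v$, and has $v'\to w$ in place of $v\to w$. It is flat and ancestral. It satisfies each of the three graphical conditions exactly when $G$ does.

The next result allows directed edges inside districts.

**Theorem 2.** For an ancestral graph $G$, the model $\mathrm{NE}(G)$ is saturated if and only if every two vertices are adjacent.

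For example, take $a\to b$ and $c\to d$, and join the other four pairs by bidirected edges. Then NE = M although (N) fails. So flatness cannot be omitted from Theorem 1(a).

Our third result shows that a margin of a DAG can equal M outside the range of the best previous criterion.

**Theorem 3.** There is a DAG expansion $\Gamma$ of an ADMG $G$ such that $\mathcal C(\Gamma)=\mathrm M(G)$ is saturated, but $\Gamma$ fails the HLP criterion. Hence the HLP conjecture is false.

**Proposition 4.** There is a DAG with four observed vertices that realizes every law on binary variables but has inequality constraints on larger state spaces. Hence Conjecture 1 of [7] is false.

We do not characterize the observational equality NE = M for all ADMGs. The expansion in Theorem 3 is neither the pairwise nor the clique expansion, so the HLP conjecture restricted to those expansions is not settled here.

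## 2. Proof of Theorem 1

### 2.1 Condition (N) is sufficient

Assume (N) and let $P\in\mathrm M(G)$. By (2), it suffices to show that $P\in\mathrm{NE}(G)$. We use induction on $|V|$, the empty graph being trivial.

**Choosing vertices to remove.** Choose $v_0$ with $(|\mathrm{an}(v_0)|,|\mathrm{pa}(v_0)|)$ lexicographically maximal, and put $A=\mathrm{pa}(v_0)$. Let $K$ be the component of $\{v:\mathrm{pa}(v)=A\}$ containing $v_0$. All vertices of $K$ have the same ancestors, so by maximality they have no children.

Let $W$ be the set of siblings of $K$ outside $K$, and suppose $w\in W$, $v\in K$ and $w\leftrightarrow v$. The sets $\mathrm{pa}(w)$ and $A$ are different, and are comparable by (N). Maximality excludes $A\subsetneq\mathrm{pa}(w)$. Hence
$$\mathrm{pa}(w)\subsetneq A,\qquad \mathrm{sib}[w]\subseteq\mathrm{sib}[v].\tag{3}$$

It follows that $D=K\cup W$ is a district and that all its parents lie in $A$. Flatness gives $D\cap A=\emptyset$. Since $K$ has no children and $G$ is ancestral, also $D\cap\mathrm{an}(A)=\emptyset$.

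We need two consequences of $P\in\mathrm M(G)$:
$$X_K\perp\!\!\!\perp X_{V\setminus(D\cup A)}\mid X_{W\cup A},\tag{4}$$
$$X_{J_1}\perp\!\!\!\perp X_{J_2}\mid X_A\quad\text{for unlinked }J_1,J_2\subseteq D.\tag{5}$$

For (4), follow a putative m-connecting path from its last vertex in $K$. Every vertex of $W$ on it must be a collider, and $K$ has no children. So the path first leaves $D$ along an edge with an arrowhead in $D$. This is a directed edge out of $A$, and the path is blocked there.

For (5), an m-connecting path must lie in $J_1\cup J_2\cup A\cup\mathrm{an}(A)$. Within this set, every edge between $J_1$ and its complement is a directed edge out of $A$. Again the path is blocked.

**Constructing the noise.** The graph $G-K$ is flat, ancestral and satisfies (N). The margin of $P$ on $V\setminus K$ is Markov for it. By induction this margin has a representation $(f_u,E_u)_{u\notin K}$ satisfying (1).

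For each value $a$ with $P(X_A=a)>0$, put
$$Z(a)=\big(f_w(a_{\mathrm{pa}(w)},E_w)\big)_{w\in W}.$$
The set $W$ is a union of districts of $G-K$ and misses $A\cup\mathrm{an}(A)$. Thus $E_W$ is independent of $X_A$, and $Z(a)$ has law $P(X_W\in\cdot\mid X_A=a)$.

Given $E_{V\setminus K}$, draw independently for these values of $a$
$$Y(a)\sim P\big(X_K\in\cdot\mid X_A=a,\ X_W=Z(a)\big).$$
Let $Y(a)$ be constant for the other values of $a$. For $v\in K$, define $E_v=(Y_v(a))_a$ and $f_v(a,E_v)=Y_v(a)$. By (4), the resulting system has law $P$.

**Checking (1).** Let $J_1,J_2\subseteq V$ be unlinked. Put $K_i=J_i\cap K$. Let $W_i$ consist of the vertices of $W$ with a sibling in $K_i$, and put $B_i=K_i\cup W_i$.

By (3), $W_1$ contains all its siblings in $W$, and neither $W_1$ nor its set of siblings meets $J_2$. The same holds with the indices exchanged. Hence $B_1$, $B_2$ and $W\setminus(W_1\cup W_2)$ are pairwise unlinked. By (5), the corresponding three subvectors of $X$ are mutually independent given $X_A$.

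Consequently, given $E_{V\setminus K}$, the vectors $Y_{K_1}(a)$ and $Y_{K_2}(a)$ are independent, and the conditional law of $Y_{K_i}(a)$ depends only on $E_{W_i}$. Since the draws for different $a$ are conditionally independent, the same is true of $E_{K_1}$ and $E_{K_2}$.

Put $R=V\setminus(K\cup W_1\cup W_2)$. By induction, $E_{W_1},E_{W_2},E_R$ are mutually independent. Therefore $E_{B_1},E_{B_2},E_R$ are mutually independent. Finally, $J_i\subseteq B_i\cup R$, and $E_{J_1\cap R}\perp\!\!\!\perp E_{J_2\cap R}$ by induction. This proves (1).

### 2.2 Condition (N) is necessary

Call a family $(q_S)_{S\subseteq V}$ of nonnegative functions of a configuration $z$ *recursive* if $q_\emptyset=1$ and:

- $q_S$ depends only on $z_{S\cup\mathrm{pa}(S)}$;
- $q_S=\prod_Cq_C$, the product being over the components of $S$;
- $\sum_{z_u}q_S=q_{S\setminus u}$ whenever $u\in S$ has no child in $S$.

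These properties give the recursive factorization of [3, Section 3], which characterizes the strictly positive nested Markov laws [2, 3]. So if $P=q_V$ is strictly positive, then $P\in\mathrm{NM}(G)$.

Such a $P$ also determines $q_D$ for each district $D$, by the argument of Tian and Pearl [11]. Indeed, for an initial segment $U$ of a topological order, $q_U$ is a margin of $P$ and equals $q_{U\cap D}\,q_{U\setminus D}$. Comparing consecutive segments gives $q_D(z)=\prod_{u\in D}P(z_u\mid z_{<u})$.

An NE representation of $P$ yields the recursive family
$$r_S(z)=\Pr\big(f_u(z_{\mathrm{pa}(u)},E_u)=z_u\text{ for all }u\in S\big),$$
with $r_V=P$. Hence $r_D=q_D$. By flatness, for each fixed $z_{V\setminus D}$,
$$\big(f_u(z_{\mathrm{pa}(u)},E_u)\big)_{u\in D}\ \text{ has law }q_D.\tag{6}$$

Now suppose (N) fails. There are $v\leftrightarrow w$, a vertex $x\in\mathrm{pa}(v)\setminus\mathrm{pa}(w)$, and a vertex $y$ such that either

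- Case I: $y\in\mathrm{pa}(w)\setminus\mathrm{pa}(v)$, or
- Case II: $y\in\mathrm{sib}[w]\setminus\mathrm{sib}[v]$.

By flatness these four vertices are distinct. For each vertex $u$, choose a positive law $\mu_u$ and a function $\sigma_u=\sigma_u(z_u)\in\{\pm1\}$ with mean zero under $\mu_u$. Define $\chi(+1,s)=1$ and $\chi(-1,s)=s$. Put
$$q_S(z)=\Big(1+\tfrac34h_S(z)\Big)\prod_{u\in S}\mu_u(z_u),$$
where
$$h_S=\begin{cases}
0,&\{v,w\}\not\subseteq S,\\
\sigma_v\sigma_w\mathbf 1\{\sigma_x=1\},&\{v,w\}\subseteq S,\ y\notin S,\text{ in Case II},\\
\sigma_v\sigma_w\chi(\sigma_x,\sigma_y),&\text{otherwise.}
\end{cases}$$

The first two properties of a recursive family are immediate. For the third, summing over $z_v$ or $z_w$ removes $h_S$. In Case II, summing over $z_y$ changes the third line into the second. No other vertex without a child in $S$ can both belong to $S$ and occur in $h_S$. Thus $P=q_V$ is a strictly positive member of $\mathrm{NM}(G)$.

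Suppose $P\in\mathrm{NE}(G)$. Choose one value of each sign for $x$, and also for $y$ in Case I. Fix the values of all other vertices outside the district of $v$. Let $S_\pm$ be the sign $\sigma_v$ of the output of $f_v$ when $\sigma_x=\pm1$.

In Case I, let $T_\pm$ be the sign of the output of $f_w$ when $\sigma_y=\pm1$. By (6),
$$\mathbb E\,[S_+T_++S_+T_-+S_-T_+-S_-T_-]=3.$$
But the expression in brackets is at most $2$ for any four signs. This is the CHSH inequality [12], and we have a contradiction.

In Case II, let $T$ be the sign of the output of $f_w$, which does not depend on $z_x$. Let $U$ be the sign of the output of $f_y$ when $\sigma_x=-1$. By (6),
$$\mathbb E[S_+T]=\mathbb E[S_-TU]=\tfrac34,\qquad \mathbb E[U]=0.$$
Signs satisfy $st\ge s+t-1$, so $\mathbb E[S_+S_-U]\ge\frac12$. But $E_v\perp\!\!\!\perp E_y$ makes this expectation zero. This contradiction completes the proof of (a).

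### 2.3 Parts (b) and (c)

Suppose the bidirected graph has no induced four-vertex path or four-cycle. By a theorem of Wolk [13], each of its connected induced subgraphs has a vertex adjacent to all the others.

Let $E$ satisfy (1). We show by induction on $|S|$ that $E_S$ can be generated from independent variables attached to cliques in $S$, with each $E_v$ using only cliques containing $v$. If $S$ is disconnected, generate its independent components separately. Otherwise choose $u$ adjacent to all of $S\setminus u$, and add $u$ to every clique used for $S\setminus u$. Then $u$ can compute $E_{S\setminus u}$ and draw $E_u$ from its conditional law. Hence NE ⊆ CE.

Conversely, let $a\leftrightarrow b\leftrightarrow c\leftrightarrow d$ be an induced path, or part of an induced four-cycle. Following Fritz [9], take independent fair bits $X_a,X_d,\beta$ and put
$$X_b=(X_a,\beta),\qquad X_c=(X_d,\ \beta+X_aX_d\bmod 2).$$
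Make all other variables constant. Then $E=X$ satisfies (1), so this law lies in NE.

By flatness, all observed parents of these four vertices are constant. In a CE representation, let $\lambda$ collect the latent parents common to $b$ and $c$. It is independent of $(X_a,X_d)$, and $X_b\perp\!\!\!\perp X_c\mid\lambda$. So, given $(\lambda,X_a,X_d)$, the second entries of $X_b$ and $X_c$ are independent, with laws depending only on $(\lambda,X_a)$ and $(\lambda,X_d)$ respectively. By the CHSH inequality, their sum modulo 2 equals $X_aX_d$ with probability at most $3/4$. This contradiction proves (b).

If there is no bidirected triangle, all nonempty cliques are edges or singletons, so PE = CE. If $\{a,b,c\}$ is a triangle, let $X_a=X_b=X_c$ be a fair bit and make the other variables constant. This law lies in CE. In a PE representation, flatness makes $X_a$ and $X_b$ independent given their common latent parent. Being equal, they are functions of it. That latent variable is independent of $X_c$, a contradiction. This proves (c). ∎

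## 3. Proof of Theorem 2

If $u,v$ are nonadjacent and all other variables are constant, every NE representation makes $X_u$ and $X_v$ independent. So adjacency is necessary.

Suppose all pairs are adjacent. Since $G$ is ancestral, $\to$ is a strict partial order, and siblings are exactly the incomparable pairs. Let $P$ be any law. We use a coupling in the spirit of correlated sampling [14].

Draw $X^1,X^2,\dots$ independently from $P$. For each parent value $a$ of positive probability, define
$$E_v(a)=X_v^t,\qquad t=\min\{s:X^s_{\mathrm{pa}(v)}=a\}.$$
Let $E_v(a)$ be constant for the other values, and put $f_v(a,E_v)=E_v(a)$. Almost surely $X^1$ solves these equations, so their solution has law $P$.

To prove (1), it suffices to show that the noises on the components of any $U\subseteq V$ are mutually independent. A vertex comparable to two siblings lies below both or above both. Hence, of any two components of $U$, one lies entirely below the other.

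Let $C$ be the top component and put $A=\bigcap_{v\in C}\mathrm{pa}(v)$. Then $A$ contains $U\setminus C$ and its parents. So $E_{U\setminus C}$ is a function of the sequence $(X_A^t)_t$.

For each value $a$ of $X_A$ with positive probability, list in order the samples with $X_A^t=a$. Given $(X_A^t)_t$, these lists are independent infinite i.i.d. sequences with laws $P(\cdot\mid X_A=a)$. They are therefore jointly independent of $(X_A^t)_t$.

Since $A\subseteq\mathrm{pa}(v)$ for $v\in C$, the lists determine $E_C$. Thus $E_C\perp\!\!\!\perp E_{U\setminus C}$. Induction on the number of components finishes the proof. ∎

## 4. Proof of Theorem 3

We first show that every law on sufficiently many coordinates can be sampled from a bounded number of independent seeds of two restricted kinds. We then encode those restrictions in a graph.

### 4.1 Sampling schemes

Let $\mathcal X=\prod_{i\in I}\mathcal X_i$ be a product of finite sets. An *$m$-scheme* for a law $P$ on $\mathcal X$ is a measurable function
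$$\Phi\big((\gamma_i)_{i\in I},\lambda_1,\dots,\lambda_m\big)\in\mathcal X$$
of independent random seeds, which has law $P$ and satisfies the following for all seed values.

- **(S1)** The coordinate $\Phi_i$ does not depend on $\gamma_i$.
- **(S2)** Changing a single $\lambda_j$ never changes exactly one coordinate of $\Phi$.

Countably many $m$-schemes can be placed on common seeds by taking products of the corresponding seeds. Two schemes on common seeds are *compatible* if, for every seed value, their outputs are equal or differ in at least two coordinates.

**Proposition 5.** Let $k=6003$. There is an integer $m$ such that every law on every product of $k$ finite sets has an $m$-scheme.

The point is that $m$ depends neither on the law nor on the sizes of the sets. The proof uses three lemmas.

**Lemma 6.** If the margin of $P$ on a nonempty $S\subseteq I$ has an $m$-scheme, then so does $P$.

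*Proof.* Choose $i\in S$ and append an independent uniform variable to $\gamma_i$. Use it to sample the remaining coordinates given $X_S$. Make $\gamma_j$ constant for $j\notin S$. Then (S1) holds. Changing one $\lambda$-seed either changes at least two coordinates in $S$, or leaves $X_S$, and hence the whole output, unchanged. ∎

**Lemma 7.** Let $|I|\ge2$ and $c=1/4224$. Every law $P$ on $\mathcal X$ can be written as
$$P=\sum_{t\ge0}c(1-c)^tQ_t,$$
where each $Q_t$ has a $1$-scheme.

*Proof.* It suffices to find a law $Q$ with a $1$-scheme and $cQ\le P$. We can then repeat the argument with $(P-cQ)/(1-c)$, and the remaining mass tends to zero. By Lemma 6, it is enough to do this for the margin $p(a,b)$ on two coordinates, and to extend using the conditional law under $P$.

Let $r(a)$ and $s(b)$ be the row and column sums of $p$. Discard rows and columns of mass zero. After exchanging the coordinates if necessary, the cells with $r(a)\ge s(b)$ have total mass at least $1/2$. Call such a cell *heavy* if $p(a,b)>r(a)/32$, and *light* otherwise.

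*Suppose the heavy cells have mass at least $1/4$.* Each row and each column has fewer than 32 heavy cells. By König's edge-colouring theorem, they form a union of 32 matchings. One of these has mass at least $1/128$. Let $Q$ be $p$ conditioned on that matching, and let $\lambda_1$ be the sampled cell. Distinct cells of a matching differ in both coordinates, so this is a $1$-scheme, and $Q\le128p$.

*Otherwise the light cells have mass at least $1/4$.* Put $u(a,b)=p(a,b)/r(a)$ on light cells and $u=0$ elsewhere. Then
$$u(a,b)\le\tfrac1{32},\qquad \sum_a u(a,b)\le\sum_a\frac{p(a,b)}{s(b)}=1.$$
Let $R=\{a:\sum_bu(a,b)\ge1/8\}$. The light mass is at most $r(R)+1/8$, so $r(R)\ge1/8$. For $a\in R$, normalize $u(a,\cdot)$ to a probability vector $\nu_a$. Then
$$\nu_a(b)\le8u(a,b)\le\tfrac14,\qquad\sum_{a\in R}\nu_a(b)\le8.\tag{7}$$

Process the rows of $R$ in decreasing order of $r(a)$. Each accepted row will receive a probability vector $\kappa_a$. The *load* of column $b$ is the sum of $\kappa_a(b)$ over the rows accepted so far. A column is *full* if its load exceeds $1/2$.

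Accept row $a$ if $\nu_a$ gives mass at most $1/2$ to the full columns. In that case let $\kappa_a$ be $\nu_a$ conditioned on the other columns. Since $\kappa_a\le2\nu_a\le1/2$, no load ever exceeds $1$.

When $n$ rows have been accepted, at most $2n$ columns are full. Every row rejected so far gives these columns mass greater than $1/2$. By (7), at most $32n$ rows have been rejected. So at least $1/33$ of the rows in every initial segment are accepted. As the weights $r(a)$ decrease, summation by parts shows that the set $R'$ of accepted rows satisfies
$$r(R')\ge r(R)/33\ge1/264.$$

Put $Q(a,b)=r(a)\kappa_a(b)/r(R')$ for $a\in R'$, and $Q=0$ on other rows. Then $Q\le264\cdot16\,p=p/c$.

The matrix $(\kappa_a(b))_{a\in R',b}$ has row sums $1$ and column sums at most $1$. Complete it to a doubly stochastic matrix by adding rows. The Birkhoff–von Neumann theorem gives a random injection $\varphi$ from $R'$ to the columns with $\Pr(\varphi(a)=b)=\kappa_a(b)$.

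Take $\gamma_1=\varphi$, draw $\lambda_1$ from $r$ conditioned on $R'$, and output $(\lambda_1,\varphi(\lambda_1))$. This has law $Q$ and satisfies (S1). Injectivity gives (S2). ∎

**Lemma 8.** For $\delta>0$ and $L<\infty$, there is $m=m(\delta,L)$ with the following property. Let $(\Psi_t)_{t\in T}$ be countably many $1$-schemes on common seeds, with laws $Q_t$. Let $(w_t)$ be a probability vector with $\sum_tw_t^{1/3}\le L$. Suppose there are two distinct indices, called *hubs*, such that:

- each hub has weight at least $\delta$;
- the two hub schemes are compatible;
- every other scheme is compatible with at least one hub scheme.

Then $\sum_tw_tQ_t$ has an $m$-scheme.

*Proof.* Assign each non-hub index to a compatible hub. From new $\lambda$-seeds we construct a random index $\tau$ with law $w$. Changing one new seed will either fix $\tau$, move it between an index and its hub, or move it between the hubs. Then $\Psi_\tau$ satisfies (S1) and (S2) and has the required law.

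Choose $\eta>0$ with $L\eta^{1/6}\le\sqrt{\delta/2}$. Call a non-hub index *small* if $w_t\le\eta$, and *large* otherwise. There are at most $1/\eta$ large indices. For small $t$, put $\pi_t=\sqrt{2w_t/\delta}$. The choice of $\eta$ gives $\sum\pi_t\le1$. Let $\xi,\xi'$ be independent seeds, each equal to $t$ with probability $\pi_t$ and blank with the remaining probability.

Put $g=\delta/(2+2/\eta)$. Let $Z$ be the sum of $n$ further seeds, independent and uniform on $[0,1]$. By the central limit theorem, we can choose $n=n(g)$ so that $Z$ gives probability less than $g$ to every interval of length at most $1$.

As $Z$ has no atoms, we can partition $[0,n]$ into consecutive intervals with any prescribed probabilities. Let $h$ be the first hub, with assigned large indices $t_1,\dots,t_\ell$. Starting from the left, lay out the intervals
$$\text{reserve},\ \text{gap},\ I_{t_1},\ \text{gap},\ \dots,\ I_{t_\ell},\ \text{gap}.$$
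The reserve has probability $\delta/2$, and $I_t$ has probability $w_t$. The $\ell+1$ gaps share equally the probability
$$w_h-\frac\delta2+\sum_{t\text{ small, assigned to }h}w_t\ \ge\ \frac\delta2.$$
Do the same for the other hub, starting from the right. The probabilities sum to $1$, so the two layouts fill $[0,n]$. Every gap has probability at least $g$, and hence length greater than $1$.

Define $\tau$ from the position of $Z$ as follows.

- On $I_t$, put $\tau=t$.
- On a gap, let $\tau$ be the hub of that side.
- On a reserve, put $\tau=t$ if $\xi=\xi'=t$ and $t$ is assigned to the hub of that side. Otherwise let $\tau$ be that hub.

Each small index has probability $(\delta/2)\pi_t^2=w_t$. The large indices and the hubs also have the required probabilities.

Changing one summand moves $Z$ by at most $1$, so $Z$ cannot jump over a gap. Changing only one of $\xi,\xi'$ cannot turn one small index into another. Thus all changes of $\tau$ are of the allowed kinds, and $m=n+3$ works. ∎

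### 4.2 Proof of Proposition 5

Put
$$\varepsilon=\frac1{2000},\qquad\delta=\frac{c}{k4^k},\qquad L=2^k\sum_{t\ge0}(1-c)^{t/3}.$$
We show that $m=m(\delta,L)$ works. Let $X\sim P$. Call coordinate $i$ *concentrated* if $X_i$ has an atom of mass at least $1-\varepsilon$.

**Case 1: at most three coordinates are concentrated.** For each of the other coordinates, choose a set $A_i$ with
$$\varepsilon\le P(X_i\in A_i)\le1-\varepsilon.$$
To do so, take an atom of mass at least $\varepsilon$ if there is one. Otherwise add atoms until their mass first reaches $\varepsilon$.

Let $Y$ be the vector of indicators $\mathbf 1\{X_i\in A_i\}$, and let $Y'$ be an independent copy. Their Hamming distance satisfies
$$\mathbb E\,d(Y,Y')\ge6000\cdot2\varepsilon(1-\varepsilon)\ge3.$$
Since $d\le k$, it follows that $\Pr(d(Y,Y')\ge3)\ge1/k$. There are at most $4^k$ pairs of values. So there exist $y,y'$ with $d(y,y')\ge3$, each of probability at least $1/(k4^k)$.

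Each cell $\{Y=z\}$ is a product set. For every cell of positive probability, apply Lemma 7 to the conditional law of $P$, regarded as a law on that product set. This gives schemes $\Psi_{z,t}$ taking values in the cell, with weights $P(Y=z)c(1-c)^t$. Place them on common seeds. Their mixture has law $P$, and the cube roots of the weights sum to at most $L$.

Take $\Psi_{y,0}$ and $\Psi_{y',0}$ as hubs. Both have weight at least $\delta$. Schemes belonging to cells $z,z'$ are compatible whenever $d(z,z')\ge2$. By the triangle inequality, every $z$ has distance at least $2$ from $y$ or from $y'$. Lemma 8 now applies.

**Case 2: at least four coordinates are concentrated.** By Lemma 6, we may restrict to four of them and take $I=\{1,2,3,4\}$. Denote the large atom in each coordinate by $0$. For $S\subseteq I$, let $p_S$ be the probability that the set of nonzero coordinates is exactly $S$, and let $P_S$ be the corresponding conditional law. Terms with $p_S=0$ are omitted below. We have
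$$p_S\le\varepsilon\quad(S\ne\emptyset),\qquad\sum_{S\ne\emptyset}p_S\le4\varepsilon.$$
Put $\beta=\sum_{|S|\ge3}p_S$.

Let each $\gamma_i$ contain a label chosen uniformly from the ten subsets of $I$ of size one or two. For each such $S$, let $F_S$ be the event that the label of $\gamma_i$ equals $S$ for every $i\notin S$. Thus
$$\Pr(F_S)=10^{-3}\ \text{ if }|S|=1,\qquad \Pr(F_S)=10^{-2}\ \text{ if }|S|=2.$$
If $S\ne S'$ and $S\cup S'\ne I$, then $F_S$ and $F_{S'}$ are disjoint. For each such $S$, also put an independent sample $Z_S\sim P_S$ and an independent coin into one seed $\gamma_i$ with $i\notin S$.

Define $H$ to equal $Z_{\{i\}}$ if $F_{\{i\}}$ occurs and its coin shows heads, and to equal $0$ if this happens for no $i$. Since $p_{\{i\}}/(1-\beta)\le10^{-3}$, we can bias the coins so that the $i$th alternative has probability $p_{\{i\}}/(1-\beta)$. The $i$th coordinate of $H$ does not use $\gamma_i$, and $H$ uses no $\lambda$-seed. So $H$ is a scheme.

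For $|S|=2$, let $H^S$ equal $Z_S$ on $F_S$ and equal $H$ elsewhere. On $F_S$ we have $H=0$. Hence $H^S_i=H_i$ for $i\notin S$. For $i\in S$, none of $F_S$, $Z_S$ and $H_i$ uses $\gamma_i$. Thus $H^S$ is a scheme. It is compatible with $H$, because the two differ in zero or two coordinates.

For $|S|\ge3$, apply Lemma 7 to $P_S$ on the product set of points whose nonzero coordinates are exactly $S$. The resulting schemes $\Psi_{S,t}$ are compatible with $H$, because $H$ has at most one nonzero coordinate.

Give these schemes the following weights:

- $\Psi_{S,t}$ has weight $p_Sc(1-c)^t$;
- $H^S$ has weight $100p_S$;
- two copies of $H$, which serve as hubs, share equally the weight $1-\beta-100\sum_{|S|=2}p_S$.

The last quantity is at least $1-400\varepsilon=4/5$, so both hubs have weight at least $\delta$. The cube roots of the weights sum to at most $L$.

It remains to check that the mixture has law $P$. The copies of $H$ and the schemes $H^S$ have total weight $1-\beta$. Each samples from $P_{\{i\}}$ with probability $p_{\{i\}}/(1-\beta)$, giving total mass $p_{\{i\}}$. For $|S|=2$, the law $P_S$ receives mass $100p_S\cdot10^{-2}=p_S$. For $|S|\ge3$, it receives mass $p_S$ by construction. All remaining mass is at $0$. So the mixture is $P$, and Lemma 8 applies. ∎

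### 4.3 The graph

Take $k$ and $m$ from Proposition 5. The observed vertex set $V$ of $\Gamma$ consists of *core* vertices $v_1,\dots,v_k$ and *observers* $o_{j,i}$, for $1\le j\le m$ and $1\le i\le k$. The latent vertices are $\gamma_1,\dots,\gamma_k,\lambda_1,\dots,\lambda_m$, and they have no parents. The edges are as follows.

- $v_l\to o_{j,i}$ whenever $l\ne i$.
- $\gamma_i$ points to every observed vertex except $v_i$.
- $\lambda_j$ points to every observed vertex except $o_{j,1},\dots,o_{j,k}$.

Let $G$ be the latent projection of $\Gamma$.

**The model is saturated.** Let $P$ be any law on the observed vertices. Choose an $m$-scheme $\Phi$ for its core margin, and use the seeds as the latent variables. By (S1), vertex $v_i$ can compute $\Phi_i$ from its parents.

Observer $o_{j,i}$ sees every seed except $\lambda_j$ and every core value except $\Phi_i$. By (S2), only one value of $\Phi_i$ is consistent with this information. So every observer can recover the whole core vector. For a measurable recovery rule, choose the completion that has positive probability when $\lambda_j$ is resampled with the other seeds fixed. This rule is almost surely correct.

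Append an independent uniform variable to $\gamma_1$, which every observer sees. Using it, all observers compute the same sample from the conditional law of the observer variables given the core. Each outputs its own coordinate of this sample. The resulting law is $P$. Thus $\mathcal C(\Gamma)$ is saturated, and therefore equals $\mathrm M(G)$.

**The HLP criterion fails.** Call an observed vertex $v$ *dominant* if $\{v\}\cup\mathrm{ch}(v)=V$, or if $\mathrm{ch}(v)\cup\mathrm{ch}(\ell)=V$ for some latent parent $\ell$ of $v$.

No vertex of $\Gamma$ is dominant. An observer has no children, and every latent vertex misses some observed vertex. For a core vertex $v_i$, the set $\mathrm{ch}(v_i)\cup\mathrm{ch}(\gamma_l)$ misses $v_l$, and $\mathrm{ch}(v_i)\cup\mathrm{ch}(\lambda_j)$ misses $o_{j,i}$. The latter set also contains $\{v_i\}\cup\mathrm{ch}(v_i)$.

We claim that the moves preserve two properties: all latent vertices are parentless, and no vertex is dominant. This is clear for moves 1 and 2. Move 3 adds nothing when the latent vertices are parentless.

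Suppose move 4 adds $x\to y$. Both vertices already have a parent, so both are observed. Every latent parent $\ell$ of $x$ already has $y$ as a child, so $\mathrm{ch}(x)\cup\mathrm{ch}(\ell)$ is unchanged. There is at least one such $\ell$, and this proper subset of $V$ contains the new set $\{x\}\cup\mathrm{ch}(x)$. So $x$ does not become dominant, and the sets for other vertices are unaffected. This proves the claim.

Since $\Gamma$ implies no observed conditional independence, the HLP criterion would have to produce a complete DAG on $V$. The first vertex of that DAG is dominant, a contradiction. Theorem 3 follows. ∎

## 5. Proof of Proposition 4

Take the edges $a\to b\to c\to d$ and $b\to d$. Add latent vertices $u,w,\gamma$ with child sets $\{a,c\}$, $\{a,d\}$ and $\{b,c,d\}$ respectively.

**Every binary law $P$ is realizable.** Choose conditional laws arbitrarily on null events. Let $\gamma=(B_0,B_1)$ be the countermonotone coupling of the two laws $P(X_b\in\cdot\mid X_a=i)$. At most one diagonal cell has positive mass. So there is $b^*$ such that $B_0=B_1$ implies that both equal $b^*$.

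Independently of $\gamma$, let $(A,C)$ have law
$$\Pr(A=i,C=j)=P(X_a=i)\,P(X_c=j\mid X_a=i,X_b=b^*).$$
Realize this as $A=g(C)$, with a random function $g$ independent of $C$. Set $u=C$, $w=g$, $X_a=g(C)$ and $X_b=B_{X_a}$.

If $B_0\ne B_1$, both $c$ and $d$ recover $X_a$ from $X_b$, and $c$ samples from its conditional law given $(X_a,X_b)$. If $B_0=B_1$, then $c$ outputs $C$, which has the correct conditional law, and $d$ recovers $X_a=g(X_c)$. In both cases $d$ knows $(X_a,X_b,X_c)$ and samples from its conditional law. This realizes $P$.

**A larger law is not realizable.** Let $X_a$ be uniform on $\{1,2,3\}$, let $X_b$ be an independent fair bit, and put $X_c=X_aX_b$ and $X_d=X_a$. Suppose this law is realized. Absorb the private noise of $a$ into $u$, and all other private noises into $\gamma$.

The responses $B_1,B_2,B_3$ of $b$ to the three values of $X_a$ are fair bits determined by $\gamma$. Some two of them, say $B_1$ and $B_2$, agree with positive probability. Because both are fair,
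$$\Pr(B_1=B_2=1)=\Pr(B_1=B_2=0)>0.$$

Recall that $X_a$ is a function of $(u,w)$. Fixing a typical $\gamma$ in the first event shows that, on $\{X_a\in\{1,2\}\}$, the value $X_a=X_c$ almost surely agrees with a function of $u$. Fixing one in the second event shows that, on the same set, $X_a=X_d$ agrees with a function of $w$. As $u$ and $w$ are independent, there are $\alpha,\beta\in[0,1]$ with
$$\tfrac13\le\alpha\beta,\qquad\tfrac13\le(1-\alpha)(1-\beta).$$
Cauchy–Schwarz then gives $2/\sqrt3\le1$, a contradiction.

A latent-free DAG that realizes every binary law is complete, and hence saturated. So our model is not that of any latent-free DAG. By Evans's theorem [6], it has inequality constraints. ∎
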